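\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}[2]}
\newcommand{\Hy}{\mathcal{H}_3[2]}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

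\title[Pointed genus three curves with level two structure]
{Cohomology of the Moduli Spaces of Pointed Genus Three Curves with Symplectic Level Two Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational cohomology, with its weights, of the moduli space of genus three curves with level two structure and at most two marked points. The cohomology is of Tate type precisely when there is at most one marked point. With two points, the cusp forms $\eta(2\tau)^{12}$ and $\eta(\tau)^8\eta(2\tau)^8$ appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_{3,n}[2]$ be the moduli space of genus $3$ curves with $n$ distinct ordered points and a symplectic basis of the $2$-torsion of the Jacobian. It carries an action of $G=\mathrm{Sp}(6,\mathbb F_2)$. In this paper we compute its rational cohomology for $n\le 2$. This amounts to computing the cohomology of $\M_3[2]$ with coefficients in the symplectic local systems $V_\lambda$ with $|\lambda|\le2$.

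The space $\M_3[2]$ is the union of the quartic locus $\Q$ and the hyperelliptic locus $\Hy$. Bergvall \cite{B1} combined point counts with minimal purity to find the cohomology of both loci as representations of $S_7$. In \cite{B2} he obtained the action of $G$ and also treated the natural strata of the universal curve. These results give the weighted Euler characteristics of $\M_3[2]$, $\M_{3,1}[2]$ and $\A_3[2]$, see \cite{BB}, but not the Gysin maps between the strata. Without level structure, the cohomology for $n\le2$ is due to Looijenga \cite{L}, Getzler and Looijenga \cite{GL} and Tommasi \cite{T}. Local systems in genus $2$ and level $2$ are studied in \cite{BFG}. We know of no earlier computation of the Betti numbers of $\M_{3,1}[2]$, or even of the number of points of $\M_{3,2}[2]$.

\begin{thm}\label{main}
For $|\lambda|\le2$, the weight graded pieces of $H^j(\M_3[2],V_\lambda)$ are those of Table~\ref{cohtable}. The Poincar\'e polynomials of $\M_{3,1}[2]$ and $\M_{3,2}[2]$ are, respectively,
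\begin{align*}
&1+2t^2+257t^3+2726t^4+13786t^5+41129t^6+57974t^7+12799t^8+7680t^9,\\
&1+3t^2+284t^3+3357t^4+20026t^5+72749t^6+135895t^7+125781t^8+137846t^9.
\end{align*}
\end{thm}

\begin{cor}\label{tate}
The cohomology of $\M_{3,n}[2]$ is of Tate type if and only if $n\le1$. For $n\ge2$, every smooth projective model has a nonzero holomorphic $7$-form.
\end{cor}

The proof is equivariant and expresses each graded piece as a finite signed sum of explicit representations of $G$, see Section~\ref{summary}. We have not expanded these sums into irreducibles, and we do not determine the cohomology for $n\ge3$.

Two points on a quartic span a line, and a quartic with a transversal line is a point in the complement of the elliptic arrangement of type $E_7$. This gives the point counts, and lower bounds for the weights, in Sections~\ref{quartics}--\ref{hyp}. Minimal purity fails, but each cohomology group turns out to have at most two Tate weights. It then remains to find the part of higher weight. For even $|\lambda|$ we do so in Section~\ref{total} by comparison with $\A_3[2]$, in the spirit of Hain \cite{Hain}. For $|\lambda|=1$ we classify the relevant logarithmic forms in Section~\ref{universal}. Constant coefficients are needed as an input and are treated along the way.

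\section{Symplectic local systems}\label{local}

Except when counting points we work over $\CC$. Moduli spaces are regarded as stacks, which does not affect their rational cohomology. Put $\LL=\QQ(-1)$ and let $V$ be the local system with fibres $H^1(C,\QQ)$. We set $V_0=\QQ$, $V_1=V$, $V_2=\Sym^2V$ and $\wedge^2V=V_{1,1}\oplus\LL$. Let $P_\lambda=\sum_j H^j(\M_3[2],V_\lambda)t^j$.

The Leray spectral sequences of the universal curve and its fibre square degenerate, and the Gysin map of the diagonal is split injective. Hence the cohomology of $\M_{3,1}[2]$ is $(1+\LL t^2)P_0+tP_1$, while the symmetric and alternating parts of the cohomology of $\M_{3,2}[2]$ are
\begin{equation}\label{leray}
(1+\LL t^2)P_0+tP_1+t^2P_{1,1}
\quad\text{and}\quad
\LL t^2P_0+(t+\LL t^3)P_1+t^2P_2 .
\end{equation}

\begin{definition}
A \emph{constituent} of a mixed Hodge structure is a simple summand of a weight graded piece. A constituent of weight $w$ of $H^j(\mathcal Y,V_\lambda)$ has \emph{defect} $j+|\lambda|-w/2$. For coefficients with finite monodromy we take $|\lambda|=0$.
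\end{definition}

On a smooth space all defects are nonnegative. The space is \emph{minimally pure} if all constituents of its cohomology are Tate of defect $0$. Complements of hyperplane arrangements and of toric arrangements are minimally pure \cite{L}. We shall often use the following consequence of the Gysin sequence. If $\mathcal Y'\subset\mathcal Y$ is smooth and closed of codimension $c$, a constituent of defect $d$ on $\mathcal Y'$ can contribute to $\mathcal Y$ only in defect $d+c$, and to $\mathcal Y\setminus\mathcal Y'$ only in defect $d+c-1$.

We write $\sS_6$ and $\sS_8$ for the rank two Hodge structures, of weights $5$ and $7$, attached to the newforms $\eta(2\tau)^{12}$ on $\Gamma_0(4)$ and $\eta(\tau)^8\eta(2\tau)^8$ on $\Gamma_0(2)$. These are the cusp forms of lowest weight on the two groups. Recall that $\Gamma_0(4)$ is conjugate to $\Gamma(2)$.

\section{Plane quartics and lines}\label{quartics}

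\subsection{The root system}
Let $\Lambda\subset\Lambda^*$ be the root and weight lattices of $E_7$, let $\h$ be the reflection representation and let $W=G\times\{\pm1\}$ be the Weyl group. Up to sign, the roots are the nonzero vectors of the symplectic space $\Lambda/2\Lambda^*=\mathbb F_2^6$. We use the following standard facts.

The $315$ isotropic planes give orthogonal triples of roots, which we call \emph{special}. Half the sum of a special triple $s$ generates $\Lambda^*/\Lambda$, and the roots orthogonal to $s$ form a system $s^\perp$ of type $D_4$. The $135$ Lagrangians give \emph{frames} of seven orthogonal roots. A frame is a Fano plane whose lines are its special triples. The complement of a line is called a \emph{tetrad}, and half its sum lies in $\Lambda$. The $56$ minuscule weights are the vectors $\frac12(\pm\alpha\pm\beta\pm\gamma)$, where $\{\alpha,\beta,\gamma\}$ runs through the lines of any one frame.

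A \emph{flat} is the set $X$ of all roots in a subspace of $\h$. It is \emph{special} if it contains a special triple or, equivalently, if $\Lambda^*/\Z X$ has torsion. Table~\ref{flats} lists the numbers of flats, see \cite[Appendix C]{OT}.

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l}
\text{rank}&\text{not special}&\text{special}\\ \hline
1&A_1\,(63)&\\
2&A_1^2\,(945),\ A_2\,(336)&\\
3&A_1^3\,(3780),\ A_2A_1\,(5040),\ A_3\,(1260)&A_1^3\,(315)\\
4&A_2A_1^2\,(15120),\ A_2^2\,(3360),\ A_3A_1\,(7560),&A_1^4\,(3780),\ A_3A_1\,(1260)\\
 &A_4\,(2016),\ D_4\,(315)&\\
5&A_2^2A_1\,(10080),\ A_3A_2\,(5040),\ A_4A_1\,(6048),&A_2A_1^3\,(5040),\ A_3A_1^2\,(7560),\\
 &A_5\,(1008),\ D_5\,(378)&A_5\,(336),\ D_4A_1\,(945)\\
6&A_4A_2\,(2016),\ A_6\,(288),\ E_6\,(28)&A_3A_2A_1\,(5040),\ A_5A_1\,(1008),\\
 &&D_5A_1\,(378),\ D_6\,(63)
\end{array}
\]
\caption{The proper flats of $E_7$.}\label{flats}
\end{table}

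We also need the proper subsystems $R$ of full rank in an irreducible flat $X$ such that $\Z X/\Z R$ has at most two generators. They are listed below with their number and this quotient, where $D_2=A_1^2$ and $D_3=A_3$.
\begin{equation}\label{sub}
\begin{array}{ll}
D_4:&D_2^2\ (3;\Z/2)\\
D_5:&D_3D_2\ (10;\Z/2)\\
D_6:&D_4D_2\ (15;\Z/2),\quad D_3^2\ (10;\Z/2),\quad D_2^3\ (15;(\Z/2)^2)\\
E_6:&A_5A_1\ (36;\Z/2),\quad A_2^3\ (40;\Z/3)\\
E_7:&D_6A_1\ (63;\Z/2),\quad A_7\ (36;\Z/2),\quad A_5A_2\ (336;\Z/3),\\
&A_3^2A_1\ (630;\Z/4),\quad D_4A_1^3\ (315;(\Z/2)^2)
\end{array}
\end{equation}
A subsystem of full rank in a special flat contains a special triple, except for $D_3^2$ and $A_7$. In these two cases the torsion of $\Lambda^*/\Z R$ is $\Z/4$.

Let $O(R)$ be the Orlik--Solomon algebra of $R$, with generators $e_\alpha=e_{-\alpha}$ and derivation $\partial e_\alpha=1$. The dimension of its top degree part is the product of the exponents of $R$. It is a subalgebra of $O=O(E_7)$, and $O^r=\bigoplus O^r(X)$, summed over the flats of rank $r$.

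\subsection{Lines}
Let $\pi:\C\to\Q$ be the universal quartic and let $p:\Li\to\Q$ be the bundle of lines in the plane of $C$. The multiplicities of $\ell\cap C$ define strata $\Li_{1111}$, $\Li_{211}$, $\Li_{31}$, $\Li_{22}$ and $\Li_4$. A point of $\Q$ is the same as a marked Del Pezzo surface $S$ of degree two, the double plane branched along $C$. Let $E\subset S$ be the preimage of $\ell$. If $P$ is a simple point of $\ell\cap C$, then $(E,P)$ is a Weierstrass cubic, possibly singular, and $D\mapsto D|_E-(D\cdot E)P$ is a homomorphism
\[
\chi:\Lambda^*=\operatorname{Pic}(S)/\Z K_S\to \operatorname{Pic}^0(E).
\]
A superscript $\circ$ will denote the set of homomorphisms which kill no root. The following description is classical, see \cite{L} and \cite[\S4]{FM}.

\begin{prop}\label{period}
The triples $(C,P,\ell)$ form the family of the spaces $\Hom(\Lambda^*,\operatorname{Pic}^0E)^\circ$ over the stack of Weierstrass cubics. The stratum $\Li_{1111}$ is the family of the spaces $A^\circ$ over $\M_{1,1}$, where $A=\Hom(\Lambda,E)$. Forgetting $P$ is the $E[2]$-cover $\tilde A=\Hom(\Lambda^*,E)\to A$.
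\end{prop}

\begin{proof}
Given $\chi$, embed $E$ in the plane by the degree three bundle which $\chi$ prescribes for the class of a line. Blow up the seven points prescribed for the exceptional classes. They are in general position exactly when $\chi$ kills no root, and then $-K_S$ restricts to $2P$. This construction works in families over $\Z[1/6]$ and is inverse to the one above. Another choice of $P$ changes $\chi$ by an element of $\Hom(\Lambda^*/\Lambda,E)=E[2]$.
\end{proof}

Put $T=\Hom(\Lambda,\Gm)$. By Looijenga \cite{L}, see also \cite{B2}, we have $\Li_{211}=T^\circ/{\pm1}$ and $\Li_{31}=\mathbb P(\h^\circ)$. The strata $\Li_{22}$ and $\Li_4$ consist of $28$ copies of the corresponding spaces for $E_6$. The space $\mathcal B$ of quartics with a genuine bitangent point consists of $28$ copies of $T^\circ_{E_6}$. The space $\overline{\mathcal B}=\mathcal B\cup\Li_4$ is smooth and minimally pure \cite[\S5]{B1}, and taking tangent lines gives
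\begin{equation}\label{strata}
\C=\Li_{211}\sqcup\Li_{31}\sqcup\overline{\mathcal B}.
\end{equation}

The symmetric group on the four points of $\ell\cap C$ gives a local system on $\Li_{1111}$ for each partition $\mu$ of $4$. Let $\F_\mu$ be its direct image on $\Li$, whose stalks are the invariants of local monodromy. On $\Li_{1111}$, the sheaf $\F_{22}$ comes from the two-dimensional representation of $\mathrm{GL}(E[2])$. It is constant of rank one on $\Li_{211}$ and $\Li_{22}$, and zero on the remaining strata. On $A^\circ$, the sheaf $\F_{211}$ is the sum of the three nontrivial characters of the cover $\tilde A\to A$. On $\Li_{211}$ it is the sign character of the two simple points, and it is zero on the smaller strata.

\begin{lem}\label{radon}
We have $Rp_*\F_{22}=V_{1,1}[-2]$ and $Rp_*\F_{211}=V_2[-2]$.
\end{lem}

\begin{proof}
The space of triples $(C,P,\ell)$ with $P\in\ell\cap C$ is a $\mathbb P^1$-bundle over $\C$. It is finite over $\Li$, and the direct image of $\QQ$ is $\F_4\oplus\F_{31}$. Thus $Rp_*\F_{31}$ has cohomology $Vt+\LL t^2+V\LL t^3$. The fibre square $\C^2$ is also smooth and finite over $\Li$. Here the direct image has symmetric part $\F_4\oplus\F_{31}\oplus\F_{22}$ and alternating part $\F_{31}\oplus\F_{211}$. Now apply the K\"unneth formula and cancel.
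\end{proof}

\section{Bounds for the defect}\label{purity}

Let $\phi_7$ and $\phi_{56}$ be the irreducible representations of $G$ of dimensions $7$ and $56$.

\begin{prop}\label{lower}
For $\lambda=0$, $1$, $2$ and $(1,1)$, the Tate constituents of $H^*(\Q,V_\lambda)$ have defect at most $0$, $1$, $1$ and $2$, respectively. The other constituents are a multiple of $\sS_6\LL^3$ in $H^6(\Q,V_2)$, together with $\phi_7\otimes\sS_8$ in $H^5(\Q,V_{1,1})$ and $\phi_{56}\otimes\sS_8\LL$ in $H^6(\Q,V_{1,1})$.
\end{prop}

\begin{proof}
The case $\lambda=0$ is \cite[\S5]{B1}, and $\lambda=1$ follows from \eqref{strata}. Otherwise we must study $H^*(\Li,\F)$ for $\F=\F_{211}$ and $\F=\F_{22}$.

The preimage of $\Li\setminus\Li_{1111}$ in $\C^2$ is stratified by smooth minimally pure spaces. Over $\Li_{211}$ they have codimension one and are quotients of complements of toric arrangements. The others have codimension two and are copies of $\Li_{31}$, $\overline{\mathcal B}$ and $\mathcal B$. The latter do not contribute to $\F_{211}$, which is self-dual and vanishes there. It therefore suffices to prove the statements for $H^*(\Li_{1111},\F)$.

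A \emph{layer} is a connected component $Z$ of an intersection of kernels of roots. Let $R_Z$ be the system of roots vanishing on $Z$. The Leray spectral sequence of $A^\circ\subset A$ is, by \cite{Bi,Du},
\begin{equation}\label{ss}
E_2^{s,r}=\bigoplus_{\operatorname{codim}Z=r}H^s(Z,\F)\otimes O^r(R_Z)\otimes\LL^r\ \Rightarrow\ H^{s+r}(A^\circ,\F).
\end{equation}
It is a module over the sequence with constant coefficients, in which $d_2e_\alpha$ is the class $x_\alpha$ of $\ker\alpha$. As $A^\circ$ is affine, only terms with $r+s\le7$ survive. Put $U_k=\Sym^kH^1(E)$. In terms of Schur functors,
\begin{equation}\label{schur}
H^s(Z,\F)=H^0(Z,\F)\otimes\bigoplus_{2i+k=s}\mathbb S_{2^i1^k}(\h/\QQ R_Z)\otimes U_k\otimes\LL^i .
\end{equation}
For $\F_{211}$ this vanishes unless $R_Z$ spans a special flat, which forces $r\ge3$. We now take cohomology over $\M_{1,1}$. By the Eichler--Shimura isomorphism, the term $(r,i,k)$ gives Tate constituents of defect $i$, and cusp forms of weight $k+2$ twisted by $\LL^{r+i}$ in degree $r+s+1$.

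\emph{Cusp forms.} The relevant congruence groups are read off from \eqref{sub}. For $r\le5$ they contain $\Gamma(2)$, and for $\F_{22}$ with $r\le3$ one may take $\Gamma_0(2)$. For $r=6$ we have $k\le1$, and one may take $\Gamma(2)\cap\Gamma_1(4)$ or $\Gamma_1(6)$. These have no cusp forms of weight at most $3$. For $r=7$ we have $k=0$, and the only further group is $\Gamma(2)\cap\Gamma_1(3)$, of genus zero. Thus $\F_{211}$ has cusp forms only for $(r,i,k)=(3,0,4)$, as claimed.

For $\F_{22}$ only $k=6$ contributes, and each $U_6$ gives one $\sS_8$. The multiplicity spaces of $U_6$ in $E_2^{6,0}$ and $E_2^{8,0}$ are $\wedge^6\h=\phi_7$. In $E_2^{6,1}$ it is $\bigoplus_\alpha\wedge^6(\alpha^\perp)=\phi_7\oplus\phi_{56}$. The differential $E_2^{6,1}\to E_2^{8,0}$ is onto on these spaces because $H^8(A^\circ)=0$. This gives the stated constituents.

\emph{Tate constituents.} Let $\mathcal R=\bigoplus_i\mathcal R_i=\bigoplus_i\mathbb S_{2^i}\h$ be the ring of $\mathrm{SL}_2$-invariants in $H^*(A)$. It is generated by $\mathcal R_1=\Sym^2\h$, which is spanned by the classes $x_\alpha=\alpha^2$. Its ideal of relations in $\Sym(\Sym^2\h)$ is the sum of all $\mathbb S_{2\kappa}\h$ with $\kappa_1\ge2$. This ideal is generated by the quadrics $\Sym^4\h$, see \cite{Ab}.

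For $\F_{211}$ we must exclude $i=2$, which forces $r=3$ and $k=0$. The row $r=3$ consists of cycles, and this term is generated by the $x_\alpha$ from the term with $i=1$. It therefore consists of boundaries.

For $\F_{22}$ we must exclude $i=3$, so that $(r,k)$ is $(0,0)$, $(0,1)$ or $(1,0)$. The first term consists of boundaries for the same reason. The second has no cohomology on $\M_{1,1}$, since $-1$ acts on it by $-1$. For the third, consider the Koszul complex of the $x_\alpha$ over $\mathcal R$. It maps to the invariant part of $E_2$, bijectively for $r=0$ and surjectively for $r=1$. Hence the invariant part of $E_3^{*,1}$ is a quotient of $\operatorname{Tor}_1^{\QQ[x_\alpha]}(\mathcal R,\QQ)$. This is the space of minimal relations among the $x_\alpha$, and lies in degrees at most two. Our term $\bigoplus\mathcal R_3e_\alpha$ has degree four.
\end{proof}

\section{Point counts}\label{counts}

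Let $q$ be a prime power prime to $6$, and let $\epsilon_3,\epsilon_4\in\{\pm1\}$ be its residues modulo $3$ and $4$. Let $b_q$ and $c_q$ be the traces of Frobenius on $\sS_6$ and $\sS_8$. We write $e_q(\mathcal Y,\F)$ for the sum of the traces of Frobenius on $\F$ over $\mathcal Y(\mathbb F_q)$, each point being weighted by $1/|\mathrm{Aut}|$.

\begin{prop}\label{Qcount}
We have
\begin{align*}
e_q(\Q,V_1)&=27q^5-630q^4+5040q^3-15030q^2+5733q+26460,\\
e_q(\Q,V_2)&=315(q^3+11q^2-170q+396+b_q),\\
e_q(\Q,V_{1,1})&=119q^5-2695q^4+21392q^3-68544q^2\\
&\qquad+64120q+35910+(56-7q)c_q .
\end{align*}
\end{prop}

The proof occupies the rest of this section.

\subsection{Homomorphisms killing no root}
Let $B$ be an abelian group of order $a$ with at most two generators. Let $\xi$, $\eta$ and $\zeta$ be its numbers of elements of order $2$, $3$ and $4$, and put $\xi_2=\xi(\xi-1)$. The Euler characteristic of $O(R)$ is zero unless $R$ is empty. Hence $\nu=|\Hom(\Lambda,B)^\circ|$ is given by
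\[
\nu=\sum_r(-1)^ra^{7-r}\sum_{\operatorname{rank}X=r}\ \sum_{\chi\in\Hom(\Z X,B)}\dim O^r(X\cap\ker\chi).
\]
For $\nu^*=|\Hom(\Lambda^*,B)^\circ|$ one replaces $\Z X$ by $\Lambda^*\cap\QQ X$. This multiplies the terms of special flats by $\xi+1$, except that for $D_3^2$ and $A_7$ it replaces $\xi$ by $\zeta$. Let $\nu_6$ be the analogue of $\nu$ for $E_6$. Table~\ref{flats} and \eqref{sub} give
\begin{align*}
\nu={}&(a-1)(a-5)(a-7)(a-9)(a-11)(a-13)(a-17)\\
&+945\xi(a^3-27a^2+221a-507)+945\xi_2(a-15)+8960\eta(a-9)-22680\zeta,\\
\tfrac{\nu-\nu^*}{315}={}&\xi(a^4-36a^3+439a^2-2025a+2431)+9\xi^2(a^2-23a+105)\\
&-9\xi_2(a-15)-72(\zeta-\xi)(a-8)+256\xi\eta+72\xi\zeta,\\
\nu_6={}&(a-1)(a-4)(a-5)(a-7)(a-8)(a-11)+135\xi(a-4)(a-8)+320\eta.
\end{align*}

\subsection{Tangent lines}
Dividing by $\pm1$ amounts to averaging over the cyclic groups of orders $q-1$ and $q+1$. We obtain
\begin{align*}
|\Li_{211}|&=q^7-63q^6+1638q^5-22680q^4+180089q^3-820827q^2\\
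&\qquad+2004512q-2059470-8960\epsilon_3,\\
e_q(\Li_{211},\F_{211})&=-315(q^4-36q^3+454q^2-2340q+4153+72\epsilon_4),\\
|\Li_{31}|&=(q-5)(q-7)(q-9)(q-11)(q-13)(q-17),\\
|\Li_{22}|&=28(q^6-36q^5+525q^4-3960q^3+16299q^2-34884q+30695),\\
|\mathcal B|&=28(q^6-42q^5+705q^4-6020q^3+27459q^2\\
&\qquad-63378q+58235+320\epsilon_3),\\
|\Li_4|&=28(q-4)(q-5)(q-7)(q-8)(q-11).
\end{align*}
Dividing $|\Li_{22}|+|\Li_4|$ by $28$ recovers the count of \cite{B1},
\[
|\Q|=q^6-35q^5+490q^4-3485q^3+13174q^2-24920q+18375 .
\]
The first formula of Proposition~\ref{Qcount}, which is implicit in \cite{B2}, follows from \eqref{strata} and $e_q(\Q,V_1)=(q+1)|\Q|-|\C|$.

\subsection{Transversal lines}
Now let $B=E(\mathbb F_q)$, and let $\langle\,\cdot\,\rangle$ be the weighted sum over all elliptic curves. As in Birch \cite{Birch}, such sums are traces on the cohomology of modular curves. If $u_k$ is the trace of Frobenius on $U_k$, then
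\[
a^m=\sum_{i,k}(-1)^k\left[\binom m{i+k}\binom mi-\binom m{i+k+1}\binom m{i-1}\right]q^iu_k .
\]
The sums $\langle u_k\rangle$, $\langle\xi u_k\rangle$ and $\langle\xi_2u_k\rangle$ belong to $Y(1)$, $Y_0(2)$ and $Y(2)$. They vanish for odd $k$ and equal $q$, $q-1$ and $q-2$ for $k=0$. For the positive even $k$ that we need, they equal $-1$, $-2$ and $-3$, with the exceptions $\langle\xi u_6\rangle=-2-c_q$ and $\langle\xi_2u_4\rangle=-3-b_q$. The remaining sums involve no cusp forms and are found from the action of Frobenius on the cusps:
\[
\begin{array}{c|ccccc}
f&\eta&\xi\eta&\xi_2\eta&\zeta&(\xi-1)\zeta=\frac13\xi_2\zeta\\ \hline
\text{curve}&Y_1(3)&Y_1(6)&Y_1(2,6)&Y_1(4)&Y_1(2,4)\\
\langle f\rangle&q-1&q-3&q-5&q-2&q-3\\
-\langle fu_1\rangle&1+\epsilon_3&2+2\epsilon_3&\text{not needed}&1+\epsilon_4&2+2\epsilon_4
\end{array}
\]
The trace on $\F_{22}$ is $\xi-1$. The traces on $\F_{31}$ add up to $\nu^*-\nu$ over a fibre. The sheaf $\F_{211}$ is the twist of $\F_{31}$ by the sign of Frobenius on $E[2]$, which is $\xi-2$ whenever $\nu^*\ne\nu$. The contributions of $\Li_{1111}$ are therefore
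\begin{align*}
\langle(\xi-1)\nu\rangle&=-q^7+35q^6-511q^5+5285q^4-47817q^3+295911q^2\\
&\qquad-963640q+1235920+8960\epsilon_3+(56-7q)c_q,\\
\langle(\xi-2)(\nu^*-\nu)\rangle&=315(q^4-35q^3+465q^2-2510q+4549+72\epsilon_4+b_q).
\end{align*}
Add $|\Li_{211}|+|\Li_{22}|$ to the first and $e_q(\Li_{211},\F_{211})$ to the second. By Lemma~\ref{radon}, this proves Proposition~\ref{Qcount}.

\begin{rem}
The space $\Q$ has no points over $\mathbb F_5$ or $\mathbb F_7$. With $(b_5,c_5)=(54,-210)$ and $(b_7,c_7)=(-88,1016)$, all three formulas do vanish for these fields.
\end{rem}

\section{The hyperelliptic locus}\label{hyp}

The hyperelliptic involution acts by $-1$ on $V_1$. Thus $V_1$ has no cohomology on $\Hy$, and $H^*(\M_3[2],V_1)=H^*(\Q,V_1)$. For the other local systems we may pass to the coarse space, which consists of $36$ copies of $\M_{0,8}$, see \cite[\S7]{B1}. Put $m=|\M_{0,8}(\mathbb F_q)|=(q-2)(q-3)\cdots(q-6)$.

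\begin{prop}\label{Hcount}
All constituents of $H^*(\M_{0,8},V_\lambda)$ are Tate. They have defect $0$ for $\lambda=0$ and $2$, and at most $1$ for $\lambda=(1,1)$. Moreover,
\begin{align*}
e_q(\M_{0,8},V_2)&=-315(q-3)(q-5),\\
e_q(\M_{0,8},V_{1,1})&=105(q-3)(q-4)(q-5)-7m .
\end{align*}
\end{prop}

\begin{proof}
Let $f$ be the binary octic with roots $a_1,\dots,a_8$. Then $H^j(\M_{0,8},V\otimes V)$ is the cohomology in degree $j+2$ of the rank one local system $\sqrt{f(x)f(y)}$, where $x$ and $y$ vary over $\mathbb P^1\setminus\{a_1,\dots,a_8\}$. Where $x\ne y$ we place them at $0$ and $\infty$. The double cover defined by $\sqrt{a_1\cdots a_8}$ is then the complement of a toric arrangement, so it is minimally pure. The divisor $x=y$ is $\M_{0,9}$. It contributes in defect $1$, and only to $\wedge^2V$. This proves the first claim.

Consider a set of $2k$ points, half of them carrying the sign $+1$ and half the sign $-1$. The sum of the products of the signs over all ordered octuples of distinct points is $8!\binom k4$. For rational $x\neq y$ we apply this to the quadratic character, with $2k=q-1$, and divide by the order $q-1$ of the stabilizer of $(x,y)$. For conjugate $x,y$ we do the same with $q+1$. Adding the terms with $x=y$, we find for the Frobenius $\mathrm{Fr}$ on $V$
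\begin{align*}
\textstyle\sum(\operatorname{Tr}\mathrm{Fr})^2&=(q-7)m+105(q-3)(q-5)(q-7),\\
\textstyle-\sum\operatorname{Tr}(\mathrm{Fr}^2)&=(q-7)m+105(q-1)(q-3)(q-5).
\end{align*}
Half the difference is the count for $V_2$, and half the sum is that for $V_{1,1}\oplus\LL$.
\end{proof}

The Gysin sequence now gives the following.

\begin{cor}\label{Mlower}
The Tate constituents of $H^*(\M_3[2],V_\lambda)$ have defect at most $1$ for $\lambda=0,1,2$, and at most $2$ for $\lambda=(1,1)$. The other constituents are those of Proposition~\ref{lower}. The cohomology vanishes above degree $7$, and above degree $6$ for $\lambda=1$.
\end{cor}

\section{The total moduli space}\label{total}

\begin{prop}\label{even}
\begin{itemize}
\item[(a)] The defect $0$ part of $H^*(\M_3[2])$ consists of $H^0$ and, in degree $6$, the permutation representation on the $135$ Lagrangians.
\item[(b)] For $\lambda=2$ and $(1,1)$, the defect $0$ part of $H^*(\M_3[2],V_\lambda)$ is zero.
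\item[(c)] The defect $1$ part of $H^j(\M_3[2],V_{1,1})$ is zero for $j\le5$ and has dimension $3780$ for $j=6$.
\end{itemize}
\end{prop}

\subsection{The Satake boundary}
Stratify the Satake compactification of $\A_g[2]$ by copies of $\A_{g-r}[2]$. By \cite{BW}, $H^*(\A_g[2],V_\lambda)$ is computed by spectral sequences of mixed Hodge structures from copies of
\begin{equation}\label{satake}
H^a_c\bigl(\A_{g-r}[2],H^b(\Gamma_r,H^c(\n_r,V_\lambda))\bigr),
\end{equation}
placed in degree $a+b+c$. Here $\Gamma_r\subset\mathrm{GL}_r(\Z)$ is the level two subgroup, and $\n_r$ is the nilradical of the corresponding parabolic subalgebra.

Kostant's theorem describes $H^*(\n_r,V_\lambda)$. Let $\rho=(g,\dots,1)$. The summands are indexed by the signed permutations $m$ of $\lambda+\rho$ with $m_1>\dots>m_r$ and $m_{r+1}>\dots>m_g>0$. The degree $c$ is the number of positive roots that are negative on $m$. The summand is a multiple of $V_{\lambda'}\otimes\LL^p$, where $\lambda'=(m_{r+1},\dots,m_g)-(g-r,\dots,1)$ and $p=\sum_{m_i<0}|m_i|$. Put $d_0=c+|\lambda|-p-|\lambda'|/2$. Then $d_0\ge0$, because $\n_r^*$ has weights at most $2$ and $V_\lambda$ has limit weights at most $2|\lambda|$. The constituents of \eqref{satake} have defect at least
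\[
d_0+b+a/2,
\]
and $a\ge1$ unless $r=g$. Defect $0$ thus requires $r=g$ and $b=0$, and then the $m_i$ must be consecutive integers.

\begin{lem}\label{siegel}
Statements (a) and (b) hold for $\A_3[2]$. The groups $H^*(\A_3[2],V_{1,1})$ have no constituent of defect $1$, and restriction to the zero-dimensional cusps embeds the defect $2$ part of $H^7$ in $\bigoplus H^2(\Gamma_3,H^5(\n_3,V_{1,1}))$. The defect $0$ part of $H^*(\A_2[2],V_{1,1})$ lies in degree $3$ and has a basis $\eta_\Pi$ dual to the $15$ zero-dimensional cusps $\Pi$.
\end{lem}

\begin{proof}
No signed permutation of $(5,2,1)$ or $(4,3,1)$ is consecutive, which gives (b). For $\lambda=0$ we get $H^0$, and one class of degree $6$ and weight $12$ at each cusp from $m=(-1,-2,-3)$. These classes survive, since the terms with $r<3$ reach weight $12$ only in degrees $9$, $11$ and $12$. For $g=2$ we get one class of degree $3$ and weight $10$ at each cusp from $m=(-2,-3)$. These survive, since the terms with $r<2$ have weight at most $9$.

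Let $\lambda+\rho=(4,3,1)$. For $r=0$ we have $d_0=1$. For $r=1,2$, the summands with odd $|\lambda'|$ have no cohomology. The others are those with $m_1\in\{\pm1,\pm3\}$ for $r=1$ and with $m_3\in\{1,3\}$ for $r=2$, and all have $d_0=2$. For $r=3$ the pairs $(c,d_0)$ are
\[
(0,2),\ (1,2),\ (2,1),\ (3,1),\ (3,1),\ (4,1),\ (5,0),\ (6,0).
\]
Here $b\ge2$, because there are no invariants and $H^1(\Gamma_3,-)$ vanishes on finite-dimensional representations \cite{Ma}. The remaining claims follow.
\end{proof}

For even $|\lambda|$ we may identify $\M_3[2]$ with the complement in $\A_3[2]$ of the products. The products of three elliptic curves have codimension three. Removing them does not affect defects $0$ and $1$, and restriction is injective in defect $2$. The remaining products form a smooth locus $\mathcal D$ of codimension two. It has one component $\M_2[2]\times\A_1[2]$ for each of the $336$ hyperbolic planes $H\subset\mathbb F_2^6$. Removing $\mathcal D$ does not affect defect $0$, so (a) and (b) of Proposition~\ref{even} follow.

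Furthermore, the defect $1$ part of $H^j(\M_3[2],V_{1,1})$ is the kernel of the Gysin map on the defect $0$ part of $H^{j-3}(\mathcal D,V_{1,1})$. On $\mathcal D$, the system $V_{1,1}$ is the sum of the genus two system $V_{1,1}$, a copy of $\LL$, and a system without cohomology. The summand $\LL$ only gives positive defect. For the same reason, the defect $0$ parts for $\M_2[2]$ and $\A_2[2]$ agree. By Lemma~\ref{siegel} the kernel vanishes for $j\le5$. For $j=6$, the source of the Gysin map has a basis $\eta_{H,\Pi}$ indexed by the $5040$ pairs with $\Pi\subset H^\perp$ an isotropic plane. It remains to show that the map has rank $1260$.

\subsection{The Gysin map}
Fix a zero-dimensional cusp, that is, a Lagrangian $J=N/2N$ with $N=\Z^3$. Up to homotopy, its punctured neighbourhood is a bundle of real tori with Lie algebra $\n_3=\Sym^2N_{\mathbb R}$ over the cone of positive forms modulo $\Gamma_3$. Put $\mathsf U=H^5(\n_3,V_{1,1})=\Sym^3N_\QQ\otimes\det$.

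The branches of the closure of $\mathcal D$ lie over the subcones given by splittings $N=N'\oplus\Z c$, and their fibres are translates of the subtorus $\Sym^2N'\oplus\Z c^2$. On a branch with $N'/2N'=\Pi$, the class $\eta_\Pi$ restricts to the generator of $\wedge^3(\Sym^2N')^*\otimes\wedge^2N'^*$. Its fibrewise Gysin image in
\[
\wedge^5\n_3^*\otimes\wedge^2N^*=\Sym^2N\otimes N\otimes\det
\]
is $c^2\otimes c=c^3$. Hence the image of $\eta_{H,\Pi}$ at $J$ is zero unless $J=\Pi+\langle c\rangle$ with $c\in H$. In that case it is, up to a universal constant, the class $[c,\Pi]\in H^2(\Gamma_3,\mathsf U)$ dual to the subcone with coefficient $c^3$.

Consider functions $\varepsilon$ on pairs of distinct nonzero vectors of $J$ satisfying $\varepsilon(u,v)=-\varepsilon(v,u)=\varepsilon(v,u+v)$. They form the irreducible representation of $\mathrm{GL}(J)$ of dimension $7$. Put $f_\varepsilon(c,\Pi)=\sum_{0\ne v\in\Pi}\varepsilon(c,v)$. The map $\varepsilon\mapsto f_\varepsilon$ is nonzero, hence injective, and $\sum_{c\in J\setminus\Pi}f_\varepsilon(c,\Pi)=0$.

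\begin{lem}\label{symbols}
The functions obtained by evaluating linear forms on the classes $[c,\Pi]$ are exactly the functions $g(\Pi)+f_\varepsilon(c,\Pi)$.
\end{lem}

\begin{proof}
We use the Voronoi decomposition, see \cite{So}. Its cones are simplicial and spanned by squares of vectors of $N$. Modulo $\Gamma_3$, the interior cones correspond to the spanning subsets of $J\setminus0$ with $6$, $5$, $4$ or $3$ elements. There are $7$, $21$, $28+7$ and $28$ of these. The four-dimensional cones have the form $(a,b,a+b,c)$, or $(v_1,\dots,v_4)$ with $\sum v_i=0$. The stabilizers are $\{\pm1\}^2$ for $(a,b,a+b,c)$, $\{\pm1\}^3$ for $(a,b,c)$, and $\pm1$ otherwise. Taking coinvariants, $H^*(\Gamma_3,\mathsf U)$ is computed by a complex with terms of dimensions
\[
70,\quad 210,\quad 28\cdot4+70,\quad 28 .
\]
The last map is onto, since the coefficient $a^2c$ on $(a,b,a+b,c)$ has nonzero image only on the face $(b,a+b,c)$. As $H^0=H^1=0$, we get $\dim H^2=14$. It is thus enough to realize the $14$ independent functions of the statement.

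A linear form on $H^2$ is given by an alternating function from four-dimensional cones to cubic forms on $N$, equivariant up to $\det$, whose alternating sum over the facets of each five-dimensional cone is zero. To $(a,b,a+b,c)$ we assign $\det(a,b,c)\,\varphi_{ab;c}$, where
\[
\varphi_{ab;c}=(g(\Pi)+f_\varepsilon(c,\Pi))\,l^3+lQ .
\]
Here $\Pi=\langle a,b\rangle$, and $l$ is the linear form with $l(a)=l(b)=0$ and $l(c)=1$. The quadratic form $Q$ on $N/\Z c$ is defined by $Q(v)=-2\varepsilon(c,v)-f_\varepsilon(c,\Pi)$ for $v=a,b,a+b$. The value on $[c,\Pi]$ is then $\varphi_{ab;c}(c)$, as required.

Each five-dimensional cone has exactly one facet of the form $(v_1,\dots,v_4)$, and is obtained from it by adjoining one of the three vectors $v_1+v_j$. So our assignment extends to a cycle if and only if
\begin{equation}\label{cycle}
\varphi_{v_1v_2;v_3}+\varphi_{v_1v_2;v_4}+\varphi_{v_3v_4;v_1}+\varphi_{v_3v_4;v_2}
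\end{equation}
is the same for the three pairings of the $v_i$. The terms with $g$ cancel. Choose coordinates $x,y,z$ in which the $v_i$ are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, so that the forms $l$ in \eqref{cycle} are $\pm(y-z)/2$ and $\pm(y+z)/2$. Write $\varepsilon(v_i,v_j)=t\cdot(v_i-v_j)+\frac12u\cdot(v_i\times v_j)$ with $t,u\in\QQ^3$, and note that $\varepsilon(v_i,v_i+v_j)=-\varepsilon(v_i,v_j)$. Expanding \eqref{cycle} gives
\[
2\sum\bigl(t_x\,x(y^2+z^2)+u_x\,x(z^2-y^2)\bigr),
\]
summed over the cyclic permutations of the coordinates. These permute the three pairings cyclically, so the condition holds.
\end{proof}

The transpose of the Gysin map sends a family $(f_J)$ of such functions to the function
\[
(H,\Pi)\mapsto\sum_{0\ne c\in H}f_{\Pi+\langle c\rangle}(c,\Pi).
\]
Fix $\Pi$ and let $J_1,J_2,J_3$ be the Lagrangians containing it. The planes $H$ correspond to the triples $c_i\in J_i\setminus\Pi$ with sum zero. If the function above vanishes, averaging over $c_2$ shows that $f_{J_1}(c_1,\Pi)$ is independent of $c_1$. The kernel is therefore given by $\varepsilon_J=0$ for all $J$ and $\sum_{J\supset\Pi}g_J(\Pi)=0$ for all $\Pi$. The rank is $135\cdot7+315=1260$. This proves Proposition~\ref{even}.

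\section{The universal quartic}\label{universal}

In this section coefficients are complex. Let $\Omega^k(\mathcal Y)=F^kH^k(\mathcal Y)$ be the space of $k$-forms with logarithmic poles at infinity. When the cohomology is Tate, this is the defect $0$ part. We have $\Omega^k(\C)=\Omega^k(\Q)\oplus K^k$, where $K^k$ is the defect $0$ part of $H^{k-1}(\Q,V_1)$. Explicitly, $K^k$ consists of the $\omega$ with $\pi_*(\omega\cup\psi)=0$, where $\psi$ is the relative canonical class. Since also $\pi_*\omega=0$ by weights, such a form has trace zero over every family of pluricanonical divisors. This applies to the divisors $\ell\cap C$ and to the flexes.

\begin{prop}\label{odd}
We have $K^k=0$ for $k\le4$, $\dim K^5=810$ and $\dim K^6=10395$.
\end{prop}

\subsection{Orlik--Solomon algebras}
We write $\partial_Yc$ for the component of $\partial c$ at a flat $Y$. In $D_n$, the flats of type $A_{n-1}$ are understood to be the $2^{n-1}$ flats $z_1=\pm z_2=\dots=\pm z_n$.

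\begin{lem}\label{OS}
\begin{itemize}
\item[(a)] The maps $\partial_Y$, with $Y$ of type $A_{n-1}$, are jointly injective on $O^n(A_n)$.
\item[(b)] There is a decomposition $O^n(D_n)=\bigoplus\bigotimes_IM_I$, summed over the partitions of $\{1,\dots,n\}$ into blocks $I$ of size at least two, with $M_I\subset O^{|I|}(D_I)$. The maps $\partial_Y$, with $Y$ of type $A_{n-1}$, are jointly injective on the summand with one block and vanish on the others.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is dual to the fact that left-normed brackets span the free Lie algebra.

For (b), regard monomials as signed graphs. Take a signed spanning tree on $I$ and double one edge with the opposite sign. Its image in $\bigoplus_YO^{|I|-1}(Y)$ is the difference of two copies of the tree, related by changing the signs of the coordinates on one side of that edge. Such differences span all families with sum zero, a space of dimension $(2^{|I|-1}-1)(|I|-1)!$. Choose $M_I$ mapping isomorphically onto it.

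The products of the $M_I$ are independent. Indeed, in a relation take a partition with the fewest blocks and take residues along the flats $\prod_IA_{|I|-1}$. These residues kill the terms of all other partitions, and are injective on the chosen one. By the exponential formula, the products span a space whose dimension is $n!$ times the coefficient of $u^n$ in $(1-u)/\sqrt{1-2u}$. This is $(n-1)(2n-3)!!=\dim O^n(D_n)$.
\end{proof}

Let $\N\subset O$ be the span of the monomials in mutually orthogonal roots. Let $\Sigma=\sum_sO(s\cup s^\perp)$, summed over the special triples. If $Y$ is a flat of type $D_4A_1$, let $\pm\alpha$ and $\pm\gamma$ be the roots orthogonal to it. There are four flats of rank six through $Y$. Two, in the directions $\alpha$ and $\gamma$, have type $D_6$. The other two, $X$ and $X'$, lie in the directions $\alpha\pm\gamma$ and have type $D_5A_1$. For each $Y$ introduce symbols $[X]=-[X']$, and define on $\Sigma^7$
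\[
\Delta c=\sum_Y\partial_Y(\partial_Xc-\partial_{X'}c)\otimes[X].
\]

\begin{lem}\label{sigma}
For $k\ge4$ we have $\N^k=\bigoplus_F\wedge^k\CC^F$, summed over the frames. The map $\partial$ identifies $\Sigma^7$ with the closed elements of $\Sigma^6$, and $\dim\ker\Delta=10530$.
\end{lem}

\begin{proof}
Four orthogonal roots lie in a unique frame, and the monomials are independent by Lemma~\ref{OS}(b). In degree $7$ one first applies $\partial$.

A nonzero monomial of degree $5$ or $6$ in $s\cup s^\perp$ which is not orthogonal generates a system $A_2A_1^3$, $A_3A_1^2$, $D_4A_1$, $A_3A_1^3$ or $D_4A_1^2$, and this system determines $s$. Distinct such systems span the same flat only if it is $D_5$, $D_5A_1$ or $D_6$, where Lemma~\ref{OS}(b) applies. So in degrees $5$ and $6$, the complex $\Sigma/\N$ is the direct sum of the complexes $O(s\cup s^\perp)$ modulo their orthogonal monomials. These are exact, as multiplication by $e_\beta$ with $\beta\in s$ is a contraction. The sum is then direct in degree $7$ too. This gives exactness of $\Sigma$ in degree $6$, and $\dim\Sigma^7=315(45-3)+135=13365$.

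The space $O^4(D_4)$ is spanned by the monomials of simple systems, as one sees by subdividing a simplicial cone into Weyl chambers. Let $\alpha_0,\dots,\alpha_3$ be a simple system of $s^\perp$, with central node $\alpha_0$ and lowest root $\gamma$. Number $s=\{\beta_1,\beta_2,\beta_3\}$ so that each $\{\gamma,\alpha_k,\beta_k\}$ is special. For $\{i,j,k\}=\{1,2,3\}$, the set $w_k=\{\alpha_i,\beta_i,\alpha_j,\beta_j\}$ is then a tetrad. Put $p_k=e_{\alpha_k}e_{\beta_k}$. The elements $c=e_{\alpha_0}p_1p_2p_3$ span $\Sigma^7$, and
\begin{equation}\label{star}
\partial c=p_1p_2p_3+\sum_kp_ip_j\,e_{\alpha_0}(e_{\alpha_k}-e_{\beta_k}),\qquad
\Delta c=-\sum_kp_ip_je_{\beta_k}\otimes[X_k],
\end{equation}
where $X_k$ is spanned by $w_k$, $\beta_k$ and $\alpha_k+\gamma$. The reflection in $\alpha_k$ changes the sign of the $k$th term of $\Delta c$ and fixes the other two. The rank of $\Delta$ is therefore the number of orthogonal quintuples, which is $135\cdot21=2835$.
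\end{proof}

\subsection{Tangent forms}
Near the identity of $T$, the cohomology of $T^\circ$ is $O$. We call the image $\bar\omega\in O^k$ of $\omega\in\Omega^k(T^\circ)$ its \emph{tangent form}. A minuscule weight $\varpi$ is a cocharacter of $T$ and defines a toric boundary divisor $D_\varpi$.

\begin{lem}\label{extend}
The space $\Omega^k(\C)$ consists of the forms $\omega\in\Omega^k(T^\circ)$ which are invariant under inversion, have no residue along any $D_\varpi$, and satisfy $\partial\bar\omega=0$. The restriction of $\omega$ to $\Li_{31}$ is $\bar\omega$.
\end{lem}

\begin{proof}
We must identify the two kinds of divisors in \eqref{strata}, compare \cite{L}. Near a flex, the nodal cubic is $y^2=x^3+t^2x^2$ and its periods are $1+t\chi_0(\alpha)+O(t^2)$, where $\chi_0$ is the period of the cuspidal limit. So $\Li_{31}$ corresponds to the exceptional divisor over the identity, where the residue is $\partial\bar\omega$. At a genuine bitangent point, $E$ acquires a second node, with smoothing parameter $t$, and splits into two exceptional curves $E'$ and $E''$. The period of $\alpha$ is $t^{\pm\alpha\cdot E'}$ times a unit, and on $E'^\perp$ it tends to the $E_6$-period. So this divisor corresponds to $D_\varpi$ with $\varpi=\pm E'$.
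\end{proof}

\begin{lem}\label{pullback}
For $k=5,6$, consider the forms in $\Omega^k(\Q)$ whose tangent forms are supported on special flats. For $k=5$ they vanish. For $k=6$ their tangent forms make up $\partial\N^7$.
\end{lem}

\begin{proof}
A flat of type $A_6$ gives a point of $\mathbb P(\h)$, representing a quartic with an $A_6$-singularity. By stable reduction \cite{Ha}, the exceptional divisors over these points dominate the components of $\Hy$. A flat of type $A_6$ contains no special flat, so our forms have no residue along $\Hy$. By Proposition~\ref{even}(a), they vanish for $k=5$ and span at most $135$ dimensions for $k=6$.

Conversely, the stabilizer of a frame $F$ permutes its roots evenly. With suitable signs, $\sum_F\partial e_F$ is therefore a nonzero $W$-invariant of $H^6(\mathbb P(\h^\circ))$, where $e_F=\prod_{\alpha\in F}e_\alpha$. These invariants form a line \cite{Br}, so the sum is the pullback of the invariant class in $H^6(\Q)$ found in \cite{L}. Up to sign, the ratio of the top forms $\partial e_F$ and $\partial e_{F'}$ is $\prod_{F'}\alpha/\prod_F\alpha$. This is a ratio of G\"opel covariants and hence a function on $\Q$, see \cite{CGL}. So every $\partial e_F$ is a pullback.
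\end{proof}

\subsection{An upper bound}

\begin{lem}\label{upper}
For $k\le6$, the map $\omega\mapsto\bar\omega$ is injective on $K^k$. Its image lies in $\partial(\ker\Delta)$ for $k=6$ and in $\partial\N^6$ for $k=5$, and is zero for $k\le4$.
\end{lem}

\begin{proof}
The residue of a logarithmic $k$-form along a layer $Z$ of codimension $r$ is a logarithmic $(k-r)$-form on $Z$ with values in $O^r(R_Z)$, and with poles only along smaller layers.

\emph{Step 1: the elliptic fibres.} Pull $\omega\in K^k$ back to the family of Proposition~\ref{period}, and let $\tilde\omega$ be its restriction to a fibre $\tilde A^\circ$. The class of $\tilde\omega$ is invariant under $\mathrm{SL}_2(\Z)$, and its four translates by $E[2]$ have sum zero. Let $c_Z\in O^k(R_Z)$ be its residues along the layers of codimension $k$.

If the flat of $Z$ is not special, then $E[2]$ preserves $Z$, so $c_Z=0$. The layers with a given system $D_3^2$ correspond to the points of order four on $E$. They are all conjugate under $\mathrm{SL}_2(\Z)$, so again $c_Z=0$. For a special flat $X$ there are four layers with $R_Z=X$. Let $c_X$ be the residue of the one through the origin. The other three then have residue $-c_X/3$.

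On the nodal fibre, $\ell\cap C$ consists of two simple points and twice the point of tangency. So the trace of $\tilde\omega$ along $\Hom(\Lambda^*,\Gm)\to T$ is $-2\omega$. The $c_Z$ are constant in the family. Hence
\[
\bar\omega=-\tfrac13\sum_{X\text{ special}}c_X,
\]
and $\omega$ has no residue along a layer of $T$ of codimension $k$ whose flat is not special or whose system is $D_3^2$.

\emph{Step 2: the bitangents.} The seven points of a plane model give an isogeny $\Gm^7\to T$. The roots become $t_i/t_j$, $t_it_jt_l$ and $t_1\cdots t_7/t_i$, and the divisors $t_i=0$ are among the $D_\varpi$. Given a partition of $7$, set the coordinates in each block equal, and call the common values $x,y,z,u$. This defines a flat $Y$. The table lists the special flats $X\supset Y$ of rank $k=\operatorname{rank}Y+1$, with the monomials $m_X$ that equal $1$ on them.
\[
\begin{array}{c|c|l}
\text{partition}&Y&X\ (m_X)\\ \hline
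5,2&A_4A_1&D_5A_1\ (x^3),\quad A_5A_1\ (xy^2)\\
4,3&A_3A_2&D_6\ (x^2y),\quad A_3A_2A_1\ (y^3)\\
3,2,2&A_2A_1^2&A_2A_1^3\ (x^3),\quad A_3A_1^2\ (xy^2,\ xz^2)\\
2,2,2,1&A_1^3&A_1^4\ (x^2u,\ y^2u,\ z^2u)
\end{array}
\]
The residue of $\omega$ along this subspace of $\mathbb A^7$ is regular at a general point of each coordinate hyperplane. Indeed, near such a point the only poles of $\omega$ are the hyperplanes $t_i=t_j$ containing the subspace, and the residue is an integral over normal tori avoiding them. By Step 1, the residue is thus $\pm\sum_X\partial_Y\bar\omega_X\,d\log(1-m_X)$. Invariance under inversion gives $\sum_X\partial_Y\bar\omega_X\,d\log m_X=0$. The monomials in each row are independent, so $\partial_Yc_X=0$ for all pairs in the table, and for their conjugates under $W$.

\emph{Step 3: the image for $k=6$.} By Step 2 and Lemma~\ref{OS}(a), $c_X=0$ for the types $A_3A_2A_1$ and $A_5A_1$. Only flats of types $D_5A_1$ and $D_6$ remain.

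Let $Z'\subset\tilde A$ be a layer of codimension five with flat $Y$. The residue divisor of a logarithmic $1$-form on the abelian surface $Z'$ has class zero, so
\begin{equation}\label{balance}
\sum_{Z\subset Z'}\partial_Yc_Z\otimes[Z]=0 .
\end{equation}
The class $[Z]$ is the square of the primitive linear form defining its direction. Three such squares are independent. Hence \eqref{balance} holds separately in each direction if at most three directions carry residues. By Table~\ref{flats}, this is so unless $Y$ has type $D_4A_1$.

Take $Z'$ through the origin. For $Y$ special of type $A_5$ we get $\partial_Yc_X=0$. A flat $A_5$ which is not special lies in a unique $D_6$, so the same follows from $\partial\bar\omega=0$. By Step 2 and Lemma~\ref{OS}(b), the component of $c_X$ with one block vanishes, both for $D_5A_1$ and for $D_6$. The components for $D_6$ with two blocks of size three also vanish. Indeed, the maps $\partial_Y$ with $Y$ of type $D_3A_2$ are jointly injective on them and kill the other components with several blocks. Thus $\bar\omega\in\Sigma^6$, and $\bar\omega=\partial c$ with $c\in\Sigma^7$.

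For $Y$ of type $D_4A_1$, there is exactly one layer of $Z'$ in each of the directions $\alpha\pm\gamma$. The coefficient of $\alpha\gamma$ in \eqref{balance} gives $\Delta c=0$.

\emph{Step 4: injectivity for $k=6$.} Suppose that all $c_X$ vanish. We show successively that $c_Z=0$ for $R_Z=D_3D_2A_1$, $D_4D_2$ and $D_2^3$. After the first case, only two directions remain for $D_4A_1$, so \eqref{balance} can always be applied in a single direction.

In the first two cases, the torsion of $\Lambda^*/\Z R_Z$ is $(\Z/2)^2$, generated by the half sums $\delta_1,\delta_2$ of two special triples. The layers correspond to the pairs $(T_1,T_2)$ of distinct points of $E[2]$, where $T_i=\chi(\delta_i)$. Consider the flats $Y\subset R_Z$ of rank five containing a special triple of class $\delta_i$. In the first case they have type $A_2A_1^3$ for one $i$ and $A_3A_1^2$ for the other. In the second they have type $D_4A_1$. For each $i$, the maps $\partial_Y$ are jointly injective on $O^6(R_Z)$, by Lemma~\ref{OS}(a) or because $R_Z=YA_1$.

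In the direction of $R_Z$, the layer of $Y$ through the origin contains the layer with residue $c_X=0$ and the three conjugate layers with $T_i=0$. So \eqref{balance} gives $c_Z=0$ whenever $T_1=0$ or $T_2=0$. Each $E[2]$-orbit consists of two such layers and two conjugate ones, so all these residues vanish.

The system $D_2^3$ contains four special triples, and the values $T_1,\dots,T_4$ of $\chi$ on their half sums are distinct. We may assume $T_1=0$. Delete the root common to the last two triples, and let $Z'\supset Z$ be the resulting layer. In the direction of $Z$ it contains two layers of type $D_4D_2$, the layer $Z$, and the conjugate of $Z$ with $T_3$ and $T_4$ exchanged. Thus $c_Z=0$.

If $\tilde\omega\ne0$, take a layer of maximal codimension, possibly $\tilde A$ itself, along which it has nonzero residue. This residue is a holomorphic form of positive degree, whose class is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$. This is impossible, as invariant classes have Hodge type $(i,i)$. So $\tilde\omega$ vanishes on the smooth fibres, and by continuity on the nodal fibre. Hence $\omega=0$.

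\emph{Step 5: lower degrees.} The space $\Q$ is open in a torus, so logarithmic $1$-forms span its cotangent spaces. A nonzero element of $K^k$ with $k\le5$ therefore has a nonzero product with one of them, which lies in $K^{k+1}$. This gives injectivity for $k\le5$, and reduces the vanishing statement to $k=4$.

Let $k=5$. Step 2 kills the types $A_2A_1^3$ and $A_3A_1^2$. A flat $A_4$ lies in a unique special $A_5$, so $\partial\bar\omega=0$ and Lemma~\ref{OS}(a) kill the type $A_5$. A flat $A_3A_1$ which is not special lies in a unique $D_4A_1$, and each $D_4A_1$ contains eight of these. So $\partial\bar\omega=0$ and Lemma~\ref{OS}(b) give $\bar\omega\in\N^5$. By Lemma~\ref{sigma}, $\bar\omega\in\partial\N^6$.

Let $k=4$. Step 2 kills the type $A_1^4$. A flat $A_3$ lies in a unique special $A_3A_1$, so $\partial\bar\omega=0$ gives $\bar\omega=0$.
\end{proof}

\subsection{Construction of forms}

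\begin{lem}\label{construct}
Every element of $\partial\N^6$ or of $\partial(\ker\Delta)$ is the tangent form of a logarithmic form on $\C$.
\end{lem}

\begin{proof}
Regard the roots as additive coordinates on $T$. Put $\sigma_\alpha=d\log\sinh(\alpha/2)$ and, for an ordered tetrad $w$,
\[
\tau_w=\bigwedge_{\alpha\in w}d\log\tanh(\alpha/4)=\bigwedge_{\alpha\in w}\frac{d\alpha}{2\sinh(\alpha/2)} .
\]
This is single valued on $T$ because half the sum of $w$ lies in $\Lambda$. Both forms are logarithmic and invariant under inversion, with tangent forms $e_\alpha$ and $\prod_we_\alpha$. Along $D_\varpi$, the form $\sigma_\alpha$ tends to $\frac12\langle\alpha,\varpi\rangle d\alpha$ if $\langle\alpha,\varpi\rangle\ne0$. The form $\tau_w$ tends to zero unless $\varpi\perp w$. In that case $\varpi=\frac12(\epsilon_\alpha\alpha+\epsilon_\beta\beta+\epsilon_\gamma\gamma)$ with signs $\epsilon$, where $\{\alpha,\beta,\gamma\}$ completes $w$ to a frame.

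It follows that $\tau_w\wedge(\sigma_\beta-\sigma_\alpha)$ and $\tau_w\wedge(\sigma_\beta-\sigma_\alpha)\wedge(\sigma_\gamma-\sigma_\alpha)$ have no residue along any $D_\varpi$. In the notation of \eqref{star}, the form
\[
\sum_k\tau_{w_k}\wedge(\sigma_{\beta_k}-\sigma_{\alpha_k})
\]
has tangent form $\partial(p_1p_2p_3)$. By Lemma~\ref{extend}, this settles $\partial\N^6$. The tangent forms of the seven $6$-forms attached to the lines of a frame $F$ span $\wedge^6\CC^F$, since the incidence matrix of the Fano plane is invertible. So every element of $\N^6$ is the tangent form of an invariant form without residues along the $D_\varpi$.

For $c$ as in \eqref{star}, write $\alpha=\alpha_k$ and $\beta=\beta_k$, and put
\[
\theta_k=\tau_{w_k}\wedge\Bigl((\sigma_{\alpha_0}-\tfrac12\sigma_\alpha)\wedge(\sigma_\alpha-\sigma_\beta)+\tfrac1{16}\,d\alpha\wedge d\gamma\Bigr).
\]
Then $\sum_k\bar\theta_k\equiv\partial c$ modulo $\N^6$. We have $\alpha_0\equiv-\frac12(\alpha+\gamma)$ modulo the span of $w_k$. Taking the limit along $D_\varpi$ and contracting with $\varpi$ gives the residue
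\[
\tfrac1{16}\,\epsilon_\alpha\epsilon_\gamma\,\tau_{w_k}\wedge(\epsilon_\alpha d\alpha+\epsilon_\gamma d\gamma-2\epsilon_\beta d\beta),
\]
both when $\epsilon_\alpha=\epsilon_\gamma$ and when $\epsilon_\alpha=-\epsilon_\gamma$. This is symmetric in $\alpha$ and $\gamma$, and changes sign if either is negated. It therefore depends only on the term $p_ip_je_{\beta_k}\otimes[X_k]$ of $\Delta c$.

Now write any $c\in\Sigma^7$ as a combination of these monomials. Form the same combination of the $\theta_k$ and correct its tangent form by an element of $\N^6$. The result has tangent form $\partial c$, and its residues along the $D_\varpi$ are a linear function of $\Delta c$. If $\Delta c=0$, Lemma~\ref{extend} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
Elements of $K^k$ have trace zero over the flexes. Their tangent forms therefore meet those of $\Omega^k(\Q)$ only in zero. Decompose each form of Lemma~\ref{construct} according to $\Omega^k(\C)=\Omega^k(\Q)\oplus K^k$. By Lemma~\ref{upper}, the tangent form of the first component is supported on special flats. Lemma~\ref{pullback} now gives
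\begin{equation}\label{K}
K^5\cong\partial\N^6,\qquad K^6\cong\ker\Delta/\N^7 .
\end{equation}
The dimensions are $135\cdot6=810$ and $10530-135=10395$.
\end{proof}

\section{Summary of computations}\label{summary}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding the quartic and hyperelliptic counts gives
\begin{align*}
e_q(\M_3[2],V_0)&=q^6+q^5-230q^4+2095q^3-7706q^2+12664q-7545,\\
e_q(\M_3[2],V_1)&=27q^5-630q^4+5040q^3-15030q^2+5733q+26460,\\
e_q(\M_3[2],V_2)&=315(q^3-25q^2+118q-144+b_q),\\
e_q(\M_3[2],V_{1,1})&=-133q^5+2345q^4-13888q^3+32256q^2\\
&\qquad-21308q-9450+(56-7q)c_q .
\end{align*}
We apply the Lefschetz trace formula, the comparison theorem and Poincar\'e duality. By Corollary~\ref{Mlower}, all constituents of even weight are Tate. So the coefficient of $q^{6+|\lambda|-m}$ is the alternating sum of the multiplicities of $\LL^m$, and $\sS_6\LL^3$ has multiplicity $315$.

Put $d=2$ for $\lambda=(1,1)$ and $d=1$ otherwise. By Corollary~\ref{Mlower} and Proposition~\ref{even}(b), all Tate constituents have defect $d$ or $d-1$. The part of defect $d-1$ is given by Propositions~\ref{even} and~\ref{odd}, except for $\LL^7$ in $H^6(V_1)$ and $\LL^8$ in $H^7(V_{1,1})$. These two cannot occur in any other degree. Hence the counts determine all multiplicities, and we obtain Table~\ref{cohtable}. The Poincar\'e polynomials follow from Section~\ref{local}.
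\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l}
&V_0&V_1\\ \hline
H^0&1&0\\
H^2&\LL&27\LL^2\\
H^3&230\LL^2&630\LL^3\\
H^4&2095\LL^3&5040\LL^4+810\LL^5\\
H^5&7706\LL^4&15840\LL^5+10395\LL^6\\
H^6&12664\LL^5+135\LL^6&16128\LL^6+26460\LL^7\\
H^7&7680\LL^6&0\\ \hline
&V_2&V_{1,1}\\ \hline
H^3&0&133\LL^3\\
H^4&315\LL^5&2345\LL^4\\
H^5&7875\LL^6&13888\LL^5+7\,\sS_8\\
H^6&37170\LL^7+315\,\sS_6\LL^3&32256\LL^6+3780\LL^7+56\,\sS_8\LL\\
H^7&45360\LL^8&25088\LL^7+9450\LL^8
\end{array}
\]
\caption{The weight graded pieces of $H^j(\M_3[2],V_\lambda)$. The groups not shown are zero.}\label{cohtable}
\end{table}

\begin{proof}[Proof of Corollary~\ref{tate}]
For $n\le1$ this is read off from the table. By \eqref{leray}, $H^7(\M_{3,2}[2])$ contains $\phi_7\otimes\sS_8$ in weight $7$, so a smooth projective model has seven independent holomorphic $7$-forms. They pull back to nonzero holomorphic forms for all $n\ge2$, and these give classes of type $(7,0)$ on $\M_{3,n}[2]$.
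\end{proof}

We end by recording the action of $G$. Write $e$ for the Euler characteristic with values in Hodge structures with group action. By \eqref{ss} and \eqref{schur}, $e(\Li_{1111},\F)$ equals
\[
\sum_{R,i,k}(-1)^{r+k}\,\LL^{r+i}\operatorname{Ind}_{W_R}^W\Bigl(O^r(R)\otimes\mathbb S_{2^i1^k}(\h/\QQ R)\otimes e(\M_{1,1},U_k\otimes\mathcal G_R)\Bigr).
\]
Here $R$ runs through the $W$-orbits of root subsystems, $r$ is its rank, $W_R$ is its stabilizer, and $\mathcal G_R=\bigoplus_{R_Z=R}H^0(Z,\F)$. Every other stratum in Sections~\ref{quartics} and~\ref{hyp} is, up to a finite quotient, the complement of a toric or projective arrangement. Its Euler characteristic is the corresponding sum $\sum_Z(-\LL)^rO^r(R_Z)\otimes e(Z,\F)$ over the layers. Adding these terms, each multiplied by $\LL$ to the power of its codimension, gives $e(\M_3[2],V_\lambda)$ equivariantly.

Let $\mathcal E^j$ be the part of $H^j$ of defect $d-1$. The multiplicity space of a constituent $\LL^m$ of defect $d$ in $H^j$ is then
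\[
(-1)^j\bigl(\text{coefficient of }\LL^m\text{ in }e(\M_3[2],V_\lambda)\bigr)+\mathcal E^{j-1}.
\]
For $\lambda=0,2$ the spaces $\mathcal E^j$ are given by Proposition~\ref{even}, and for $\lambda=1$ and $j\le5$ by Proposition~\ref{odd} and \eqref{K}. For $\lambda=(1,1)$, Section~\ref{total} shows that $\mathcal E^6$ is the permutation representation on the pairs $(H,\Pi)$, minus that on the planes $\Pi$, minus the representation induced from the space of functions $\varepsilon$. The two remaining spaces, $\mathcal E^6$ for $V_1$ and $\mathcal E^7$ for $V_{1,1}$, are up to sign the top coefficients of the Euler characteristics.

\end{document}
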